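\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\wc}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Stable normalized solutions]{Stable normalized solutions of scale invariant $L^2$-supercritical Schr\"odinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

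\begin{document}

\begin{abstract}
For the system of two cubic Schr\"odinger equations in $\R^3$, a dilation argument shows that no normalized solution is a local minimizer of the energy. We prove that scale invariance alone does not prevent stability. After an arbitrarily small change of the second order coefficients, which preserves the Hamiltonian structure and the invariance under translations and dilations, the system has an orbitally stable set of solitary waves for every total mass. With enough components the same holds for every focusing homogeneous nonlinearity in the $L^2$-supercritical, Sobolev-subcritical range in dimension $N\ge3$, and the stable waves can be taken arbitrarily small.

We also find the exact threshold for systems with diagonal dispersion $d_j\Delta$. A system of this kind with a homogeneous potential of degree $p$ can have a stable set of local minimizers, at fixed masses and momentum, if and only if $p<2+4/(N-1)$.
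\end{abstract}

\maketitle

\section{Introduction}

The standard model for a binary Bose--Einstein condensate, or for two interacting wave packets in a Kerr medium, is
\begin{equation}\label{cubic}
\begin{cases}
-i\pa_t\Phi_1=\Delta\Phi_1+\mu_1|\Phi_1|^2\Phi_1+\beta|\Phi_2|^2\Phi_1\\
-i\pa_t\Phi_2=\Delta\Phi_2+\mu_2|\Phi_2|^2\Phi_2+\beta|\Phi_1|^2\Phi_2
\end{cases}\qquad (t,x)\in\R\times\R^3.
\end{equation}
Its \emph{normalized solutions} are the solitary waves with prescribed masses. They were constructed for $\beta>0$ in \cite{BJS,BZZ}, and for $\beta<0$ by Bartsch and Soave \cite{BS}, who used the Pohozaev identity as a natural constraint.

One of the main reasons for prescribing the masses is stability: by the argument of Cazenave and Lions \cite{CL}, a compact set of local minimizers of the energy is orbitally stable. For \eqref{cubic} this argument never applies. As shown in \cite[Section 2]{BS}, each solution is a strict maximum of the energy along its mass-preserving dilations. The same happens for the scalar equation in $\R^N$ with potential $|u|^p$ and $p>2+4/N$, whose ground states are unstable by blow-up \cite{BC}. For this reason $2+4/N$ is regarded as the stability threshold for homogeneous problems. Above it, stable normalized solutions have been obtained by breaking the scale invariance, for instance with a bounded domain or a trap \cite{NTV}, a partial confinement \cite{BBJV}, or a second, subcritical power \cite{So}.

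This paper asks whether an autonomous, scale invariant, $L^2$-supercritical semilinear system can have stable normalized solutions. It can, and such systems exist arbitrarily close to \eqref{cubic}. For $a,b>0$ we consider
\begin{equation}\label{pert}
\begin{cases}
-i\pa_t\Phi_1=(\Delta+a^2\pa_1^2)\Phi_1+(a+b)\pa_1(\pa_2-i\pa_3)\Phi_2+(\mu_1|\Phi_1|^2+\beta|\Phi_2|^2)\Phi_1\\
-i\pa_t\Phi_2=(\Delta+b^2\pa_1^2)\Phi_2+(a+b)\pa_1(\pa_2+i\pa_3)\Phi_1+(\mu_2|\Phi_2|^2+\beta|\Phi_1|^2)\Phi_2.
\end{cases}
\end{equation}
This system conserves the energy, the momentum and the total mass. Like \eqref{cubic}, it is invariant under $\Phi\mapsto\tau\Phi(\tau^2t,\tau x)$.

\begin{theorem}\label{thm: cubic}
Let $\mu_1>0$, $\mu_2,\beta\in\R$ and $b>0$. There is $a_0\in(0,b)$ such that, for $0<a<a_0$, system \eqref{pert} is locally well posed in $H^1(\R^3,\C^2)$ and the following holds. For every $m>0$ there is a nonempty set
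\[
\cK\subset\left\{u\in H^1(\R^3,\C^2):\ \|u_1\|_{L^2}^2+\|u_2\|_{L^2}^2=m\right\},
\]
compact up to translations, such that:
\begin{itemize}
\item[($i$)] every $u\in\cK$ has two nontrivial components, and $e^{-i\lambda t}u(x-ct)$ solves \eqref{pert} for some $\lambda\in\R$ and $c\in\R^3\setminus\{0\}$;
\item[($ii$)] for every $\eps>0$ there is $\delta>0$ such that, if $\dist_{H^1}(\Phi(0),\cK)<\delta$, then $\Phi$ is global and $\dist_{H^1}(\Phi(t),\cK)<\eps$ for all $t\in\R$.
\end{itemize}
\end{theorem}

To describe the extent of this phenomenon, we pass to general systems
\begin{equation}\label{system}
i\pa_t\Phi=H(D)\Phi-F'(\Phi),\qquad \Phi:\R\times\R^N\to\C^k,
\end{equation}
where $D=-i\nabla$ and $F'=(\pa F/\pa\bar z_j)_j$. We always assume:
\begin{itemize}
\item[($h1$)] $H(\xi)$ is a Hermitian matrix of homogeneous quadratic polynomials, positive definite for $\xi\neq0$;
\item[($h2$)] $F:\C^k\to\R$ is smooth away from $0$ and positively homogeneous of degree $p$, where $2+4/N\le p<2^*$;
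\item[($h3$)] the components are divided into one or more blocks $u_\alpha$, the matrix $H$ is block diagonal, and $F$ is unchanged when any one block is multiplied by a unimodular constant.
\end{itemize}
The energy, the masses and the momentum are
\[
E(u)=\langle H(D)u,u\rangle-\int_{\R^N}F(u),\qquad M_\alpha(u)=\int_{\R^N}|u_\alpha|^2,\qquad P(u)=\langle Du,u\rangle,
\]
and $M=\sum_\alpha M_\alpha$. A \emph{solitary wave} is a solution of the form $\Phi_\alpha=e^{-i\lambda_\alpha t}u_\alpha(x-ct)$. We call $u$ a \emph{local minimizer} if it minimizes $E$ among the $H^1$-close functions with the same masses and momentum.

The usual Strichartz estimates can fail under ($h1$), so we use a weak notion of solution. A \emph{solution} on an interval containing $0$ is a weakly continuous $H^1$-valued function which solves \eqref{system} in the sense of distributions, conserves the $M_\alpha$ and $P$, and satisfies $E(\Phi(t))\le E(\Phi(0))$. When the Cauchy problem is well posed in $H^1$, the usual solution is of this kind.

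\begin{definition}\label{def: stable}
A \emph{stable set} is a nonempty, translation invariant set $\cK\subset H^1\setminus\{0\}$, compact up to translations, with two properties. Its elements are profiles of solitary waves and local minimizers, all with the same masses. Moreover, for every $\eps>0$ there is $\delta>0$ such that any datum within $H^1$-distance $\delta$ of $\cK$ has a global solution, and every solution with that datum stays within distance $\eps$ of $\cK$.
\end{definition}

If $p>2+4/N$, the scaling $\Phi\mapsto\tau^{2/(p-2)}\Phi(\tau^2t,\tau x)$ turns one stable set into stable sets of every total mass. Our second result shows that, for $N\ge3$, there is no obstruction to stability below the Sobolev exponent.

\begin{theorem}\label{thm: general}
Let $N\ge2$ and $2+4/N\le p<\min\{6,2^*\}$. There is $k_0=k_0(N,p)$, with $k_0(3,4)=3$, having the following property. Let $k\ge k_0$, and let $F$ satisfy $(h2)$, be invariant under $z\mapsto e^{is}z$, and be positive somewhere. Then for every $\delta>0$ there is $H$ satisfying $(h1)$ and
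\[
\big|H(\xi)-|\xi|^2I\big|\le\delta|\xi|^2
\]
such that every neighbourhood of $0$ in $H^1$ contains a stable set of \eqref{system}.
\end{theorem}

In particular, these systems have open sets of arbitrarily small data whose solutions do not decay in $L^p$. For $H(D)=-\Delta$, small data scatter \cite{Caz}.

Both theorems use an anisotropic linear coupling. It is natural to ask what is possible when each equation keeps its own Laplacian and the components interact only through $F$. In this class the Cauchy problem is well posed in $H^1$ by the standard theory \cite{Caz}. There is a threshold, but it is not $2+4/N$.

\begin{theorem}\label{thm: sharp}
Let $N\ge1$ and $2+4/N\le p<2^*$, and consider the systems \eqref{system} with $H(D)=-\diag(d_1,\dots,d_k)\Delta$, $d_j>0$.
\begin{itemize}
\item[($i$)] If $N=1$ or $p<2+4/(N-1)$, there are $k$, $d_1,\dots,d_k$ and $F$ for which \eqref{system} has a stable set. When $p$ is an even integer, $F$ is a polynomial in $z$ and $\bar z$.
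\item[($ii$)] If $N\ge2$ and $p\ge2+4/(N-1)$, no such system has a nonzero local minimizer. This remains true if all the integrals $\int u_i\bar u_j$ are added to the constraints.
\end{itemize}
\end{theorem}

Thus there are polynomial cubic systems in $\R^2$, and polynomial systems of any odd degree at least five on the line, with stable solitary waves. Cubic systems in $\R^3$ lie exactly on the threshold.

The proofs exploit the momentum, which dilations do not preserve. For \eqref{cubic} this is of no use, since a Galilean transformation reduces to $P=0$. Without that symmetry, a moving wave has a carrier frequency, and hence a length scale. In Theorems \ref{thm: cubic} and \ref{thm: general} we make the lowest eigenvalue of $H$ very flat at this frequency, in the directions orthogonal to the motion. In Theorem \ref{thm: sharp}($i$) no flatness is available, and the mechanism is nonlinear. Components with different $d_j$ have different carrier frequencies, so their relative phase measures the coordinate $x_1$. Further components, whose masses are conserved, record how much mass has each value of that phase. This prevents concentration in $x_1$, and the problem behaves as if it were posed in $\R^{N-1}$.

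\begin{remark}\label{rem: literature}
To our knowledge, no stable solitary waves were known for semilinear, scale invariant Schr\"odinger systems with $p>2+4/N$. The closest earlier results are the following.

For a scalar equation on the line with a \emph{derivative} nonlinearity, Liu, Simpson and Sulem \cite{LSS} found stable traveling waves in an $L^2$-supercritical range. Traveling waves of semilinear systems without Galilean invariance were constructed on Nehari manifolds in \cite{FHI,LWW}.

Variational approximations and numerics predict stable three-dimensional solitons in the presence of a first order spin-orbit coupling \cite{ZZMP,Kar} or of a quartic dispersion \cite{Ols}. These models are not scale invariant, but the mechanism of Theorems \ref{thm: cubic} and \ref{thm: general} is related to theirs. Indeed, once the carrier wave is factored out, \eqref{pert} contains a Rashba coupling and a Zeeman term. The limit functional in Section \ref{sec: cubic} is an anisotropic version of the mixed dispersion functionals of \cite{LZZ,BFJ}.

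The exponent $2+4/(N-1)$ is known from problems confined in one direction by a potential \cite{Oh}. Dilations orthogonal to the momentum, on which Theorem \ref{thm: sharp}($ii$) rests, were used by Inui and Nishimura \cite{IN} to prove scattering for a quadratic system. They observe that their method is restricted to $p\ge2+4/(N-1)$.
\end{remark}

\begin{remark}
As in \cite{CL}, we prove the stability of a compact set, and we do not know whether it is a single orbit of the symmetry group. Theorem \ref{thm: sharp}($ii$) excludes local minimizers; it does not assert that every solitary wave is dynamically unstable. The nonlinearity in Theorem \ref{thm: sharp}($i$) is built for the purpose, and we make no attempt to keep $k$ small.
\end{remark}

\paragraph{\textbf{Organization of the paper}} Section \ref{sec: criterion} reduces the existence of a stable set to two inequalities. We verify them in Sections \ref{sec: cubic}, \ref{sec: general} and \ref{sec: sharp}, which contain the proofs of Theorems \ref{thm: cubic}, \ref{thm: general} and \ref{thm: sharp} respectively.

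\medskip

\paragraph{\textbf{Notation}} The norm and scalar product of $L^2$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. As usual $2^*=2N/(N-2)$ if $N\ge3$, and $2^*=\infty$ otherwise. We write $x=(x_1,x')$ and $\xi=(\xi_1,\eta)$, and $\nabla'$, $\Delta'$, $D'$ act in $x'$. We set
\[
\sigma:=\frac{p-2}{4},\qquad \theta:=N\sigma,\qquad\text{so that}\quad 1\le\theta<\frac p2 .
\]
Applying the Gagliardo--Nirenberg inequality to $f(\tau^{N-1}x_1,x'/\tau)$ and optimizing in $\tau$ gives
\begin{equation}\label{GN}
\int_{\R^N}|f|^p\le C\|f\|^{p-2\theta}\,\|\pa_1f\|^{2\sigma}\,\|\nabla'f\|^{2(N-1)\sigma},
\end{equation}
where the last factor is absent if $N=1$. Constants denoted by $C$ may change from one occurrence to the next.

\section{A criterion for the existence of stable sets}\label{sec: criterion}

Given $K>0$, we define
\[
B(u):=\langle H(D)u,u\rangle-2KP_1(u)+K^2M(u),\qquad J(u):=B(u)-\int_{\R^N}F(u).
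\]
Thus $J=E-2KP_1+K^2M$. If the quadratic form $B$ is nonnegative, then by ($h1$) the quantity $B+\omega M$ is equivalent to $\|\cdot\|_{H^1}^2$ for each $\omega>0$.

\begin{proposition}\label{prop: criterion}
Suppose that $B\ge0$. Let $q_\alpha,R>0$, and set
\[
\cA:=\left\{u\in H^1:\ B(u)\le R\ \text{ and }\ M_\alpha(u)\le q_\alpha\text{ for all }\alpha\right\}.
\]
If
\begin{equation}\label{geometry}
\inf_{\cA}J<0\qquad\text{and}\qquad J\ge0\ \text{ on }\ \cA\cap\{B=R\},
\end{equation}
then $\cA\cap\{J<0\}$ contains a stable set, whose waves have velocity $2Ke_1$.
\end{proposition}

Minimization below a barrier for the kinetic energy is used in \cite{BBJV,So}. To avoid subadditivity inequalities, we relax the mass constraints to inequalities, as in \cite{BM}, and we minimize the energy per unit mass, as in \cite{BF}.

On $\cA$ the quantity $B+M$ is bounded. Since $\theta\ge1$, \eqref{GN} gives
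\[
J\ge B-CM^{p/2-\theta}(B+M)\qquad\text{on }\cA .
\]
Hence $J$ is bounded below on $\cA$, and $J/M\ge-CM^{p/2-\theta}$ when $M$ is small. It follows that
\[
\omega:=-\inf_{\cA\setminus\{0\}}\frac JM\in(0,\infty),
\]
and that $M$ is bounded away from $0$ where $J/M\le-\omega/2$. We put
\[
S:=J+\omega M,\qquad \cZ:=\{u\in\cA\setminus\{0\}:S(u)=0\},
\]
so that $S\ge0$ on $\cA$. We call $\{u_n\}$ a \emph{null sequence} if
\[
\limsup B(u_n)\le R,\qquad \limsup M_\alpha(u_n)\le q_\alpha\ \text{ for all }\alpha,\qquad \limsup S(u_n)\le0.
\]
The first two conditions alone imply $\liminf S(u_n)\ge0$, because $t_nu_n\in\cA$ for suitable $t_n\to1$.

\begin{lemma}\label{lem: splitting}
Let $\{u_n\}$ be a null sequence which does not tend to $0$ in $H^1$. Up to a subsequence and to translations, $u_n\wc v\in\cZ$, and $\{u_n-v\}$ is a null sequence.
\end{lemma}

\begin{proof}
We have $\int F(u_n)=(B+\omega M)(u_n)+o(1)$, so $u_n$ does not tend to $0$ in $L^p$. By \cite[Lemma I.1]{Li}, a translated subsequence converges weakly and almost everywhere to some $v\ne0$. The nonnegative quadratic forms $B$ and $M_\alpha$ split, up to $o(1)$, into their values at $v$ and at $u_n-v$. Hence $v\in\cA$, and $u_n-v$ satisfies the first two conditions above. By the Brezis--Lieb lemma \cite[Theorem 2]{BL},
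\[
S(u_n)=S(v)+S(u_n-v)+o(1).
\]
As $S(v)\ge0$ and $\liminf S(u_n-v)\ge0$, we obtain $S(v)=0$ and $S(u_n-v)\to0$.
\end{proof}

Applied to a minimizing sequence for $J/M$, the lemma shows that $\cZ\ne\emptyset$. Moreover $m_*:=\inf_{\cZ}M>0$. We fix $u_*\in\cZ$ with $M(u_*)<2m_*$, and define
\[
\cK:=\{v\in\cZ:\ M_\alpha(v)=M_\alpha(u_*)\text{ for all }\alpha\}.
\]

\begin{lemma}\label{lem: compact}
Let $\{u_n\}$ be a null sequence with $M_\alpha(u_n)\to M_\alpha(u_*)$ for all $\alpha$. Up to a subsequence and to translations, $u_n$ converges in $H^1$ to an element of $\cK$.
\end{lemma}

\begin{proof}
Let $v$ be given by Lemma \ref{lem: splitting}. Then $M(u_n-v)\to M(u_*)-M(v)<m_*$. If $u_n-v$ did not tend to $0$ in $H^1$, a second application of that lemma would give an element of $\cZ$ of mass less than $m_*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: criterion}]
By Lemma \ref{lem: compact}, $\cK$ is compact up to translations. On $\cK$ we have $J=-\omega M<0$, so \eqref{geometry} gives $\max_{\cK}B=R-4\rho$ for some $\rho>0$. Each $u\in\cK$ minimizes $E-2KP_1$ among the functions with the same masses in the open set $\{B<R\}$. Thus $u$ is a local minimizer, and there are Lagrange multipliers $\lambda_\alpha$ with
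\[
\big(H(D)u+2iK\pa_1u-F'(u)\big)_\alpha=\lambda_\alpha u_\alpha .
\]
(If $u_\alpha\equiv0$, this equation holds by ($h3$).) So $u$ is the profile of a solitary wave with velocity $2Ke_1$.

Let $\eps>0$ be so small that $B\le R-3\rho$ and $S\ge-\rho$ within distance $\eps$ of $\cK$. By Lemma \ref{lem: compact} there is $\delta\in(0,\rho)$ such that
\begin{equation}\label{trap}
B(u)\le R,\quad S(u)\le\delta,\quad \max_\alpha|M_\alpha(u)-M_\alpha(u_*)|\le\delta\quad\Longrightarrow\quad\dist_{H^1}(u,\cK)<\eps.
\end{equation}
A datum close enough to $\cK$ satisfies the three inequalities strictly. Let $\Phi$ be a solution with such a datum. The last two inequalities then hold at all times. The set of times where $B(\Phi(t))\le R$ is closed, by weak lower semicontinuity. We check that it is open. The function $\Phi$ is locally bounded in $H^1$ and locally Lipschitz in $H^{-1}$, hence continuous in $L^p$. If $B(\Phi(t_0))\le R$, then \eqref{trap} applies at $t_0$, and as $t\to t_0$
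\[
B(\Phi(t))=B(\Phi(t_0))+S(\Phi(t))-S(\Phi(t_0))+o(1)\le R-\rho+o(1).
\]
Therefore \eqref{trap} applies at all times.

It remains to produce a global solution. Let $F_n(z)=F(z)\chi(|z|/n)$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. The map $F_n'$ is globally Lipschitz. So the system with $F_n$ in place of $F$ has a solution $\Phi_n\in C(\R,H^1)$ with the given datum, which conserves its own energy \cite[Theorem 3.3.1]{Caz}. It also conserves the $M_\alpha$ and $P$, by direct computation for $H^2$ data and by density. Since $p<2^*$, we have $\int(F_n-F)(u)\to0$ uniformly on bounded subsets of $H^1$. For large $n$, therefore, \eqref{trap} applies to $\Phi_n(t)$ as long as $B(\Phi_n(t))\le R$, and keeps this quantity at most $R-3\rho$. Thus $\Phi_n$ is bounded in $L^\infty(\R,H^1)$ and $\pa_t\Phi_n$ is bounded in $L^\infty(\R,H^{-1})$. By ($h3$) we also have
\[
\left|\frac{d}{dt}\int_{\R^N}\chi(|x|/L)\,|\Phi_n|^2\right|\le\frac CL\qquad\text{for }L\ge1,
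\]
so no mass escapes to infinity in bounded time. By the Arzel\`a--Ascoli theorem, a subsequence converges in $L^2$, locally uniformly in time. By interpolation it converges in $H^{1/2}$ and in $L^p$. The limit solves \eqref{system}, conserves the $M_\alpha$ and $P$, and satisfies the energy inequality by weak lower semicontinuity.
\end{proof}

\section{Stable normalized solutions for two cubic equations}\label{sec: cubic}

This section contains the proof of Theorem \ref{thm: cubic}. Let $D_\pm:=D_2\pm iD_3$, so that $D_-D_+=-\Delta'$ and $\|D_\pm f\|=\|\nabla'f\|$. System \eqref{pert} has the form \eqref{system} with a single block, with
\[
F(z)=\frac{\mu_1}2|z_1|^4+\frac{\mu_2}2|z_2|^4+\beta|z_1|^2|z_2|^2,
\]
and with
\[
H(D)=D_1^2+\cN^2,\qquad \cN:=\begin{pmatrix}aD_1&D_-\\D_+&bD_1\end{pmatrix}.
\]
For every $K$ we have $B(u)=\|(D_1-K)u\|^2+\|\cN u\|^2\ge0$. We fix $b$, and set
\[
\eps:=\sqrt{a/b},\qquad K:=1/\sqrt{ab},\qquad u(x)=e^{iKx_1}\big(\eps f(\eps x_1,x'),\ \eps^2g(\eps x_1,x')\big).
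\]
Using $aK=\eps$, $bK=1/\eps$ and $b\eps^2=a$, we find
\begin{equation}\label{rescaled}
M(u)=\eps\big(\|f\|^2+\|\eps g\|^2\big),\qquad \int F(u)=\eps^3\int F(f,\eps g),\qquad B(u)=\eps^3B_\eps(f,g),
\end{equation}
where
\begin{multline*}
B_\eps(f,g):=\|\pa_1f\|^2+\|\eps\pa_1g\|^2+\|(1+aD_1)f+D_-g\|^2\\
+\eps^{-2}\|D_+f+(1+aD_1)g\|^2 .
\end{multline*}

\subsection{The limit functional}

For $f\in C_c^\infty(\R^3)$,
\begin{equation}\label{limit}
\lim_{\eps\to0}B_\eps(f,-D_+f)=B_0(f):=\|\pa_1f\|^2+\|(1+\Delta')f\|^2 .
\end{equation}
Inequality \eqref{GN} now reads
\begin{equation}\label{GN3}
\int_{\R^3}|f|^4\le C_1\|f\|\,\|\pa_1f\|\,\|\nabla'f\|^2 .
\end{equation}
Since $\|\nabla'f\|^2\le\|f\|\,\|\Delta'f\|$, there is a smallest constant $C_0>0$ such that
\begin{equation}\label{GN4}
\int_{\R^3}|f|^4\le C_0\|f\|^2\big(\|\pa_1f\|^2+\|\Delta'f\|^2\big).
\end{equation}
The key point is that the best constant for $B_0$ is strictly larger.

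\begin{lemma}\label{lem: gap}
There is $f\in C_c^\infty(\R^3)$ such that $\int|f|^4>C_0\|f\|^2B_0(f)$.
\end{lemma}

\begin{proof}
Fix $L\ge\max\{2,(2C_1/C_0)^2\}$. The map $f\mapsto\tau^2f(\tau^2x_1,\tau x')$ preserves $\|f\|$ and multiplies both sides of \eqref{GN4} by $\tau^4$. By the optimality of $C_0$ and by density, there is therefore $f\in C_c^\infty$ with
\[
\|f\|=1,\qquad\|\pa_1f\|^2+\|\Delta'f\|^2=L,\qquad\int|f|^4>C_0(L-1)\ge\frac{C_0L}2 .
\]
By \eqref{GN3}, $\|\nabla'f\|^2\ge C_0\sqrt L/(2C_1)\ge1$. Hence
\[
B_0(f)=L-2\|\nabla'f\|^2+1\le L-1. \qedhere
\]
\end{proof}

\subsection{The energy barrier}

\begin{lemma}\label{lem: barrier}
Let $q,R>0$. If $\|f\|^2+\|\eps g\|^2\le q$ and $B_\eps(f,g)\le R$, then
\[
\int_{\R^3}F(f,\eps g)\le\frac{\mu_1}2C_0\,q\,\big(\sqrt R+\sqrt q\big)^2+o(1)
\]
as $\eps\to0$, uniformly in $(f,g)$.
\end{lemma}

\begin{proof}
The implicit constants below depend only on $b$, $q$ and $R$. We have $\|aD_1f\|=O(\eps^2)$ and $\|aD_1g\|=b\eps\|\eps\pa_1g\|=O(\eps)$. The last term of $B_\eps$ then gives
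\begin{equation}\label{slave}
\|D_+f+g\|=O(\eps).
\end{equation}
The first and third terms, with the triangle inequality and $\|f\|^2\le q$, give
\begin{equation}\label{main bound}
\|\pa_1f\|^2+\|\nabla'g\|^2\le\big(\sqrt R+\sqrt q\big)^2+O(\eps).
\end{equation}
By \eqref{GN3} and \eqref{main bound}, $\int|\eps g|^4=O(\eps^2)$.

We split $f=f_\flat+f_\sharp$, restricting the Fourier transform to $|\eta|\le\eps^{-1/2}$ and to $|\eta|>\eps^{-1/2}$ respectively. From \eqref{slave} we obtain
\begin{align*}
\|\nabla'f_\sharp\|&\le\eps^{1/2}\|\nabla'g\|+O(\eps)=O(\eps^{1/2}),\\
\|\Delta'f_\flat\|&=\|D_-D_+f_\flat\|\le\|\nabla'g\|+O(\eps^{1/2}).
\end{align*}
The first line and \eqref{GN3} give $\int|f_\sharp|^4=O(\eps)$. The second line, \eqref{GN4} and \eqref{main bound} give
\[
\int|f_\flat|^4\le C_0\,q\,\big(\sqrt R+\sqrt q\big)^2+o(1).
\]
Finally, $\int F(f,\eps g)=\frac{\mu_1}2\int|f_\flat|^4+o(1)$ by H\"older's inequality.
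\end{proof}

\subsection{The Cauchy problem}

\begin{lemma}\label{lem: LWP}
If $0<a<b$, system \eqref{pert} is locally well posed in $H^1$. The existence time is bounded below in terms of the $H^1$ norm of the datum, and $E$, $M$, $P$ are conserved.
\end{lemma}

\begin{proof}
With $r=|\eta|$, the eigenvalues of $\cN(\xi)$ are
\[
\nu_\pm=\tfrac12\big((a+b)\xi_1\pm\Lambda\big),\qquad\Lambda:=\big((b-a)^2\xi_1^2+4r^2\big)^{1/2}.
\]
They are distinct for $\xi\ne0$, so they and their spectral projections are smooth there. Let $\nu$ be one of them, and let $h=\xi_1^2+\nu^2$ be the corresponding eigenvalue of $H$. We claim that $\nabla^2h$ has rank at least $2$ at each $\xi\ne0$.

If $\nu=0$, then $r^2=ab\,\xi_1^2\neq0$, so $\pa_r\nu\ne0$, and $\nabla^2h=2e_1\otimes e_1+2\nabla\nu\otimes\nabla\nu$ has rank $2$. If $\nu\ne0$, take a unit vector $e$ orthogonal to $e_1$ and $\xi$. By axial symmetry $e$ is an eigenvector of $\nabla^2h$, with eigenvalue $\pm4\nu/\Lambda\ne0$. Since also $\nabla^2h\,\xi\cdot\xi=2h>0$, the claim follows.

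Let $\Pi_j$, $j\in\Z$, be the Littlewood--Paley projections. By the claim and stationary phase \cite{Lit}, the kernel of $e^{-itH(D)}\Pi_0^2$ is bounded by $C(1+|t|)^{-1}$. This function belongs to $L^{3/2}(\R)$. The $TT^*$ argument, Young's inequality in time and scaling then give
\[
\|e^{-itH(D)}\Pi_ju\|_{L^3_tL^\infty_x}\le C2^{5j/6}\|u\|.
\]
Since $0<5/6<1$, summation over $j$ yields $\|e^{-itH(D)}u\|_{L^3_tL^\infty_x}\le C\|u\|_{H^1}$. Moreover
\[
\|F'(\Phi)\|_{L^1([-T,T],H^1)}\le CT^{1/3}\|\Phi\|_{L^3_tL^\infty_x}^2\|\Phi\|_{L^\infty_tH^1_x},
\]
with a similar bound for differences. So the Duhamel map is a contraction on a ball of $C_tH^1_x\cap L^3_tL^\infty_x$ for small $T$. Higher regularity persists by the same estimates. The conservation laws follow by approximation with smooth data.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm: cubic}]
Multiplying the function of Lemma \ref{lem: gap} by a constant, we obtain $f\in C_c^\infty$ with
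\[
\frac{\mu_1}2C_0\|f\|^2<1\qquad\text{and}\qquad B_0(f)<\frac{\mu_1}2\int|f|^4 .
\]
We choose $q>\|f\|^2$ with $\kappa:=\mu_1C_0q/2<1$, and then $R>B_0(f)$ with $\kappa(\sqrt R+\sqrt q)^2<R$. Let $\cA=\{M\le\eps q,\ B\le\eps^3R\}$. For small $\eps$, by \eqref{rescaled} and \eqref{limit}, the pair $(f,-D_+f)$ defines an element of $\cA$ with $J<0$. By Lemma \ref{lem: barrier}, $J>0$ on $\cA\cap\{B=\eps^3R\}$. Proposition \ref{prop: criterion} now gives a stable set, and a dilation gives one of mass $m$.

The solutions of Lemma \ref{lem: LWP} which start near this set stay near it, and hence are global. Finally, if one component of a profile $u$ vanished, the corresponding equation in \eqref{pert} would give $D_1D_\pm u_j=0$ for the other component, and so $u=0$.
\end{proof}

\section{Small stable solutions for general nonlinearities}\label{sec: general}

We now prove Theorem \ref{thm: general}. Since $p<6$, we have $\sigma<1$, and we can fix an integer $n$ with
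\[
\vartheta:=\sigma\Big(1+\frac{N-1}{n}\Big)<1 .
\]
Let $\Gamma(\eta)$ be an $r\times r$ matrix, linear in $\eta\in\R^{N-1}$, with $\Gamma^*\Gamma=|\eta|^2I$. Dirac matrices provide such a $\Gamma$ in every dimension. For $N=3$ we take $r=1$ and $\Gamma=\xi_2+i\xi_3$. We set $k_0:=nr$. For $N=3$ and $p=4$ we can take $n=3$, and then $k_0=3$.

We write $u=(u_1,\dots,u_n,\tilde u)$ with $u_j\in\C^r$ and $\tilde u\in\C^{k-k_0}$. After a unitary change of basis, $F(e,0,\dots,0)>0$ for a unit vector $e\in\C^r$. For $b>0$ we define $H$ by
\[
\langle H(D)u,u\rangle=\|\nabla\tilde u\|^2+\sum_{j=1}^n\Big(\|\pa_1u_j\|^2+\|\Gamma(D')u_j+bD_1u_{j+1}\|^2\Big),\qquad u_{n+1}:=0,
\]
and we treat all components as a single block. Condition ($h1$) holds, and the coefficients of $H(\xi)-|\xi|^2I$ tend to $0$ with $b$. We fix $b$ as small as required, and take $K=1$. With $v=e^{-ix_1}u$,
\[
B(u)=\|\nabla\tilde v\|^2+\sum_{j=1}^n\Big(\|\pa_1v_j\|^2+\|\Gamma(D')v_j+b(1+D_1)v_{j+1}\|^2\Big)\ge0.
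\]

\begin{lemma}\label{lem: flat}
For every $u\in H^1$,
\[
\int_{\R^N}|u|^p\le CM(u)^{p/2-\vartheta}B(u)^{\vartheta}+CM(u)^{p/2-\theta}B(u)^\theta .
\]
\end{lemma}

\begin{proof}
If $w_j=\Gamma(\eta)z_j+b(1+\xi_1)z_{j+1}$ for $1\le j\le n$, with $z_{n+1}=0$, back substitution gives
\[
|z|\le C|w|\sum_{j=1}^n|\eta|^{-j}|1+\xi_1|^{j-1}.
\]
For $|\xi|\le1$ this yields $|\eta|^n|z|\le C|w|$. For $|\xi|\ge1$ and $|\eta|\ge|\xi_1|$ it yields $|\eta||z|\le C|w|$. We split $v=v_\flat+v_\sharp$ into the frequencies $|\xi|\le1$ and $|\xi|>1$. Since $B$ also controls $\|\pa_1v\|^2$, we obtain
\[
\|\pa_1v_\flat\|^2+\big\||D'|^nv_\flat\big\|^2+\|\nabla v_\sharp\|^2\le CB(u).
\]
In particular $\|\nabla'v_\flat\|^2\le CM^{1-1/n}B^{1/n}$. It remains to apply \eqref{GN} to $v_\flat$ and to $v_\sharp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: general}]
Let $\cA=\{M\le q,\ B\le1\}$. For small $q$, Lemma \ref{lem: flat} gives
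\[
J\ge\tfrac12B-Cq^{p/2-\vartheta}B^\vartheta\qquad\text{on }\cA .
\]
Hence $J>0$ on $\cA\cap\{B=1\}$. On $\cA\cap\{J<0\}$ we get $B\le Cq$, and so $\|u\|_{H^1}^2\le Cq$.

Take $f\in C_c^\infty(\R^N)$ with $\|f\|^2=q/2$, and set
\[
v_1=\eps^{(n+N-1)/2}f(\eps^nx_1,\eps x')\,e,\qquad v_{j+1}=-b^{-1}\Gamma(D')v_j\quad(j<n),\qquad\tilde v=0.
\]
For $u=e^{ix_1}v$ and $\eps\to0$, we have $M(u)\to q/2$, $B(u)=O(\eps^{2n})$ and
\[
\int F(u)=\eps^{2n\vartheta}\Big(F(e,0,\dots,0)\int|f|^p+o(1)\Big).
\]
Since $\vartheta<1$, it follows that $u\in\cA$ and $J(u)<0$ for small $\eps$. Proposition \ref{prop: criterion} gives a stable set on which $\|u\|_{H^1}^2\le Cq$, and $q$ can be taken arbitrarily small.
\end{proof}

\section{The sharp exponent for diagonal systems}\label{sec: sharp}

This section is about Theorem \ref{thm: sharp}. We begin with the nonexistence statement.

\subsection{Nonexistence of local minimizers}

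\begin{proof}[Proof of Theorem \ref{thm: sharp}($ii$)]
Suppose that $u\ne0$ locally minimizes $E$ with $P$ and all the integrals $\int u_i\bar u_j$ fixed. After a rotation, $P(u)$ is a multiple of $e_1$. The functions
\[
u^\tau(x):=\tau^{(N-1)/2}u(x_1,\tau x')
\]
then satisfy the same constraints. With $\gamma=(N-1)(p-2)/2\ge2$,
\[
E(u^\tau)=\sum_jd_j\|\pa_1u_j\|^2+\tau^2T-\tau^\gamma\int F(u),\qquad T:=\sum_jd_j\|\nabla'u_j\|^2>0.
\]
At $\tau=1$ the first derivative vanishes, so the second derivative equals $2(2-\gamma)T$. This is a contradiction if $\gamma>2$.

Let $\gamma=2$. Then $E(u^\tau)$ is constant, so $u^\tau$ is also a local minimizer for $\tau$ close to $1$. We fix such a $\tau\ne1$. Let $V\subset\C^k$ be the smallest subspace containing almost all values of $u$, and restrict the problem to $H^1(\R^N,V)$. At $w=u$ or $w=u^\tau$, the linear combinations of the gradients of the constraints are the functions $\Omega w+c\cdot Dw$, with $\Omega$ Hermitian on $V$ and $c\in\R^N$. Suppose that such a function vanishes. Then $c=0$, since otherwise $\Omega+c\cdot\xi$ is invertible for almost every $\xi$. It follows that $\Omega=0$, by the choice of $V$. So the constraints are independent, and the Lagrange multiplier rule gives
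\[
-Q\Delta w-G(w)=\Omega_ww+c_w\cdot Dw\qquad\text{for }w=u,\ u^\tau .
\]
Here $Q$ is the compression of $\diag(d_j)$ to $V$, which is positive definite, and $G$ is the projection of $F'$ on $V$. Since $\gamma=2$, the equation for $u^\tau$ can be written as
\[
-Q\pa_1^2u-\tau^2\big(Q\Delta'u+G(u)\big)=\Omega'u+c'\cdot Du .
\]
Subtracting $\tau^2$ times the equation for $u$ and taking the Fourier transform, we find
\[
\big((1-\tau^2)\xi_1^2Q-\Omega''-c''\cdot\xi\big)\hat u(\xi)=0
\]
for some constant $\Omega''$ and $c''$. The determinant of this matrix is a nonzero polynomial in $\xi$. Hence $u=0$, a contradiction.
\end{proof}

\subsection{Construction of the system}

From now on we assume that
\[
\kappa:=(N-1)\sigma<1,
\]
which is the hypothesis of part ($i$). The system depends on an integer $n\ge2$ and a number $A>0$, to be chosen in this order. Until $n$ is fixed, constants are independent of both.

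Let $K:=n+1/n$. There are $k=2n+2$ components, which we write as
\[
u=\big(\eps_0z_0,\dots,\eps_nz_n,\ y_0/n,\dots,y_n/n\big),
\]
with weights
\[
\eps_0=1,\qquad\eps_l=n^{-2}\quad(0<l<n),\qquad\eps_n=(nK)^{-1/2}.
\]
The first $n+1$ components form one block, and have dispersion coefficients $d_l=K/(K-l)$. Each of the other components forms a block by itself, and has coefficient $1$. Note that $\eps_0^2d_0=\eps_n^2d_n=1$. Setting $v_l:=e^{-i(K-l)x_1}z_l$ and completing the squares, we find
\begin{equation}\label{B diag}
B(u)=\sum_{l=0}^n\eps_l^2\Big(d_l\|\nabla v_l\|^2+Kl\|v_l\|^2\Big)+\frac1{n^2}\sum_{m=0}^n\big\|\nabla(e^{-iKx_1}y_m)\big\|^2 .
\end{equation}
Thus $B$ is the integral of a nonnegative density, and
\begin{equation}\label{ends}
\|\nabla v_0\|^2+\|\nabla v_n\|^2\le B(u).
\end{equation}

We use the discrete Fourier transform and the Dirichlet kernel,
\[
\hat z_m:=\frac1{n+1}\sum_{l=0}^ne^{ilt_m}z_l,\qquad t_m:=\frac{2\pi m}{n+1},\qquad\cD(t):=\frac1{n+1}\sum_{l=0}^ne^{ilt}.
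\]
Parseval's identity reads $\sum_m|\hat z_m|^2=(n+1)^{-1}\sum_l|z_l|^2$. If $[t]$ denotes the distance from $t$ to $2\pi\Z$, then
\begin{equation}\label{Dirichlet}
|\cD(t)|\le\frac C{1+n[t]},\qquad\text{and}\qquad|\cD(t)|\ge\frac2\pi\quad\text{if }[t]\le\frac\pi{n+1}.
\end{equation}
We define the quartic polynomial
\[
W(u):=\sum_{l=1}^n\big(|z_l|^2-|z_0|^2\big)^2+\sum_{l=1}^{n-1}|z_0z_{l+1}-z_1z_l|^2+\sum_{m=0}^n\big(|y_m|^2-|\hat z_m|^2\big)^2,
\]
and the potential
\[
F(u):=|u|^p-A|u|^{p-4}W(u).
\]
Conditions ($h1$)--($h3$) hold, and $F$ is a polynomial if $p$ is an even integer. The cone $\cC:=\{W=0\}$ consists of the points such that, for some angle $\varphi$,
\begin{equation}\label{cone}
z_l=z_0e^{-il\varphi}\quad\text{and}\quad|y_m|=|z_0|\,|\cD(t_m-\varphi)|\qquad\text{for all }l,m.
\end{equation}
On $\cC$ we have $\sum_m|y_m|^2=|z_0|^2$, and hence $|z_0|\le|u|\le2|z_0|$.

Independently of $n$, we fix a real function $w\in C_c^\infty(\R^N)$ with $4\|w\|_{H^1}^2<\int|w|^p$. Let $u^0$ be the $\cC$-valued function given by
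\[
z_l=e^{i(K-l)x_1}w,\qquad y_m=\hat z_m=e^{iKx_1}\cD(t_m-x_1)\,w .
\]
We have $\sum_l\eps_l^2d_l\le3$ and $\sum_l\eps_l^2Kl\le2$. By Parseval's identity, the last term of \eqref{B diag} is at most $\|w\|_{H^1}^2$ for $u=u^0$. Therefore, for every $A$,
\begin{equation}\label{test}
B(u^0)\le4\|w\|_{H^1}^2,\qquad J(u^0)<0 .
\end{equation}
We define $\cA$ as in Proposition \ref{prop: criterion}, with $q_\alpha:=M_\alpha(u^0)>0$ and with $R$ to be chosen. Since $\int_0^{2\pi}|\cD|^2=2\pi/(n+1)$, every $u\in\cA$ satisfies
\begin{equation}\label{masses}
M(u)\le4\|w\|^2,\qquad\|y_m\|^2\le\frac Cn\quad\text{for all }m.
\end{equation}

\subsection{A Gagliardo--Nirenberg inequality on the cone}

We first show that a function with little mass in every thin slab behaves as in dimension $N-1$.

\begin{lemma}\label{lem: slab}
Let $f\in H^1(\R^N)$ and $\Lambda,h,R>0$. Suppose that $\|\nabla f\|^2\le R$, and that $\int_{\{|x_1-t|\le h\}}|f|^2\le\Lambda h$ for all $t\in\R$. Then for every $\delta>0$
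\[
\int_{\R^N}|f|^p\le\Big(\delta+C(\Lambda h)^{p/2-\theta}R^{\theta-1}\Big)\|\nabla f\|^2+C_{\delta,\Lambda}\|f\|^2,
\]
with constants independent of $h$ and $R$.
\end{lemma}

\begin{proof}
For $t\in h\Z$, let $m_t$ and $T_t$ be the integrals of $|f|^2$ and $|\nabla f|^2$ over $\{|x_1-t|\le h\}$. We multiply $f$ by a cut-off in $x_1$, supported in this slab, equal to $1$ for $|x_1-t|\le h/2$, and with slope at most $2/h$. By \eqref{GN} and the identity $p/2-\theta+\sigma=2\sigma+1-\kappa$,
\begin{align*}
\int_{\{|x_1-t|\le h/2\}}|f|^p&\le Cm_t^{p/2-\theta}\big(T_t+h^{-2}m_t\big)^\sigma T_t^\kappa\\
&\le Cm_t^{p/2-\theta}T_t^\theta+C(m_t/h)^{2\sigma}m_t^{1-\kappa}T_t^\kappa\\
&\le C(\Lambda h)^{p/2-\theta}R^{\theta-1}T_t+C\Lambda^{2\sigma}m_t^{1-\kappa}T_t^\kappa .
\end{align*}
Since $\kappa<1$, Young's inequality bounds the last term by $\delta T_t/2+C_{\delta,\Lambda}m_t$. We sum over $t$, noting that almost every point lies in two slabs.
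\end{proof}

\begin{lemma}\label{lem: cone}
There are constants $C$ and $C_*$, independent of $n$ and $R$, such that every $u\in\cA$ with values in $\cC$ satisfies
\[
\int_{\R^N}|u|^p\le\Big(\frac14+Cn^{\theta-p/2}R^{\theta-1}\Big)B(u)+C_*M(u).
\]
\end{lemma}

\begin{proof}
By \eqref{cone} there is a measurable angle $\varphi(x)$ with $v_l=v_0e^{il(x_1-\varphi)}$. In particular $|v_l|=|v_0|$ and $v_l^n=v_0^{n-l}v_n^l$. We differentiate the last identity along the coordinate lines on which all the $v_l$ are locally absolutely continuous. This gives
\[
|\nabla v_l|\le\Big(1-\frac ln\Big)|\nabla v_0|+\frac ln|\nabla v_n|
\]
almost everywhere on $\{v_0\ne0\}$. On $\{v_0=0\}$ we have $\nabla v_l=0$ almost everywhere. By \eqref{ends}, $\|\nabla v_l\|^2\le B(u)$ for every $l$.

Now let
\[
f_m:=\hat v_m=v_0\,\cD(t_m+x_1-\varphi),\qquad m=0,\dots,n.
\]
Parseval's identity gives
\begin{equation}\label{pieces}
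\sum_m\|f_m\|^2=\|v_0\|^2\le M(u),\qquad\sum_m\|\nabla f_m\|^2\le B(u)\le R.
\end{equation}
By \eqref{Dirichlet}, $\max_m|f_m|\ge2|v_0|/\pi\ge|u|/\pi$ almost everywhere, so that
\begin{equation}\label{cover}
\int|u|^p\le\pi^p\sum_m\int|f_m|^p .
\end{equation}

We next bound the mass of $f_m$ in a slab. The sets $E_j:=\{x:[\varphi(x)-t_j]\le\pi/(n+1)\}$ cover $\R^N$. By \eqref{cone}, \eqref{Dirichlet} and \eqref{masses},
\[
\int_{E_j}|v_0|^2\le\frac{\pi^2}4\|y_j\|^2\le\frac Cn .
\]
If $x\in E_j$ and $|x_1-t|\le1/n$, then $|\cD(t_m+x_1-\varphi(x))|\le C/(1+n[t_m+t-t_j])$. Consequently, for all $t$ and $m$,
\[
\int_{\{|x_1-t|\le1/n\}}|f_m|^2\le\frac Cn\sum_{j=0}^n\frac1{(1+n[t_m+t-t_j])^2}\le\frac\Lambda n,
\]
where $\Lambda$ is independent of $n$ and $R$. We apply Lemma \ref{lem: slab} to each $f_m$, with $h=1/n$ and $\delta=\pi^{-p}/4$. The result follows from \eqref{pieces} and \eqref{cover}.
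\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm: sharp}]
We fix
\[
R>\max\big\{4\|w\|_{H^1}^2,\ 8C_*\|w\|^2\big\}.
\]
Since $\theta<p/2$, by Lemma \ref{lem: cone} we can then fix $n$ so large that
\begin{equation}\label{half}
\int|u|^p\le\tfrac12B(u)+C_*M(u)\qquad\text{for all $\cC$-valued }u\in\cA .
\end{equation}
The set $\cA$ does not depend on $A$, and $\inf_{\cA}J<0$ by \eqref{test}. In view of Proposition \ref{prop: criterion}, it suffices to show that $J\ge0$ on $\cA\cap\{B=R\}$ for large $A$.

If this fails, there are $A_i\to\infty$ and $u_i\in\cA$ with
\begin{equation}\label{contra}
R+A_i\int|u_i|^{p-4}W(u_i)<\int|u_i|^p .
\end{equation}
The sequence $\{u_i\}$ is bounded in $H^1$, so $\int|u_i|^{p-4}W(u_i)\to0$. By Fatou's lemma, every weak limit of translates of $u_i$ takes values in $\cC$. It also belongs to $\cA$.

We divide $\R^N$ into unit cubes $I$ and fix $\delta>0$. By the Sobolev inequality,
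\[
\int_I|u_i|^p\le C\|u_i\|_{L^p(I)}^{p-2}\|u_i\|_{H^1(I)}^2 .
\]
So the cubes with $\|u_i\|_{L^p(I)}\le\delta$ contribute at most $C\delta^{p-2}$ to $\int|u_i|^p$, with $C$ independent of $i$ and $\delta$. The number of the other cubes is bounded in $i$. Along a subsequence, they stay at bounded distance from finitely many points $x_i^1,\dots,x_i^L$ whose mutual distances tend to infinity, and $u_i(\cdot+x_i^\nu)\wc\psi^\nu$ for each $\nu$. The forms $B$ and $M$ have nonnegative, translation invariant densities. Weak lower semicontinuity on disjoint balls therefore gives
\[
\sum_\nu B(\psi^\nu)\le R,\qquad\sum_\nu M(\psi^\nu)\le4\|w\|^2 .
\]
By \eqref{contra}, Rellich's theorem and \eqref{half},
\[
R\le\sum_\nu\int|\psi^\nu|^p+C\delta^{p-2}\le\frac R2+4C_*\|w\|^2+C\delta^{p-2}.
\]
For small $\delta$ this contradicts the choice of $R$.
\end{proof}

\end{document}
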